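\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{assI}{Assumption I}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assH}{Assumption H}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\td}{{\tt d}}
\newcommand{\tb}{{\tt b}}
\newcommand{\tB}{{\tt B}}
\newcommand{\im}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
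\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf Growth of Sobolev norms in quasi-integrable quantum systems:
a short proof by smooth switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bambusi and Langella
that Sobolev norms grow at most like $\jp t^\ep$ for the equation
$\im\dot\psi=(H_0+V(t))\psi$, where $H_0$ is a steep globally integrable
quantum Hamiltonian of order $\td>1$ and $V(t)$ is pseudodifferential of any
order $\tb<\td$. A normal form to all orders is obtained in one step, by
switching the perturbation on smoothly during a short time. An induction on
the rank of a chain of resonances replaces Nekhoroshev's decomposition of the
action space. The same estimate yields the existence of the propagator.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

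This paper contains a new proof of the $\jp t^\ep$ bound, due to Bambusi and
Langella \cite[Theorem in Sect.~2.3]{BL}, for the Sobolev norms of the solutions of
\begin{equation}\label{schro}
\im\dot\psi=(H_0+V(t))\psi\ .
\end{equation}
Here $H_0=h_0(A_1,\dots,A_d)$ is a function of commuting quantum actions,
$h_0$ is steep and homogeneous of degree $\td>1$, and $V(t)$ is a smooth family
of self-adjoint pseudodifferential operators of order $\tb<\td$. We prove the
result in its full generality, including global existence and uniqueness.

What is new is the method. The proof in \cite{BL} has an analytic part, in
which cohomological equations are solved iteratively in a special algebra of
operators, and a geometric part, in which the joint spectrum of the actions is
partitioned by means of resonant zones, blocks and extended blocks. For several
steps it relies on \cite{BGMR,BLM1,BLM2}. The proof below has no iteration of
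changes of variables, no cohomological equation and no partition, and it uses
no result from those papers.

\medskip
We now describe the argument. It is enough to show that a state with actions
of size $R$ cannot reach actions of size $10R$, up to an error
$O(\jp t^2R^{-N})$ for every $N$. For this purpose $V$ can be cut off at scale
$R$, which makes the problem finite dimensional.

In the analytic part we pass to the interaction picture, and let $W(t)$ be the
evolution obtained when the perturbation is switched on smoothly during the
interval $[t-T,t]$, with $T$ slightly larger than $R^{1-\td}$. This unitary
operator conjugates the equation \emph{exactly} to one whose Hamiltonian $Z(t)$
is a time average, see \eqref{defWZ}. Each term of the Dyson expansion of $Z$
gains a power of $R$ over the previous one, because commutators gain almost one
order. Each term is also an integral over times $r_0,\dots,r_n$ against a
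smooth weight. Translating all these times together amounts to conjugating by
the free flow, apart from the slow time dependence of $V$. An integration by
parts in this direction shows that $Z$ couples only points $a,a'$ of the joint
spectrum for which $|a-a'|$ and $T|h_0(a)-h_0(a')|$ are at most $R^\mu$, with
$\mu>0$ as small as we wish.

In the geometric part we show that a chain of such couplings cannot cross the
shell $R\le|a|\le2R$. If the steps of the chain span a space $M$, then, by
induction on $\dim M$, a basis of $M$ occurs among the steps close to any point
of the chain. So $\nabla h_0$ is almost orthogonal to $M$ along the whole
chain, and steepness forces the chain to have small diameter.

\medskip
We close with the relation to earlier work. The $\jp t^\ep$ bound goes back to
Bourgain \cite{Bou} for bounded potentials on tori; see \cite{Del,BM} for
extensions and \cite{BGMR,BLM2} for unbounded perturbations. The setting of the
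present paper, and the Fourier expansion with respect to the actions in
Subsection \ref{s.fourier}, are taken from \cite{BL}, which builds on
\cite{BGMR}. Switching an interaction on smoothly and expanding in iterated
commutators are classical devices of quantum field theory \cite{Dys,GL,BS}; our
formula for $Z$ is a form of Bogoliubov's formula for the variation of the
evolution with respect to the switching function. We do not know of an earlier
use of them for the present problem. Other substitutes for the normal form
iteration appear in the classical convex theory \cite{Xue,GV}.

The study of chains by induction on the dimension of their span is Bourgain's
idea for quadratic $h_0$; see \cite{Bou} and the exposition in \cite{BM}. For
steep $h_0$, clusters of Bourgain's type were derived in \cite{BFLM} from the
partition of \cite{BL}. Here we argue directly instead, combining Bourgain's
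induction with Lemma \ref{l.steep}. That lemma is a special case of
Nekhoroshev's lemma on almost plane curves \cite{Nek1,Nek2}, a version of it is
used in \cite{BL}, and we include its proof.

\part{Statements}

\section{Main result}

We recall the framework of \cite{BL}, keeping its labels. We list only the
assumptions that we use; thus I.i, I.v, I.vi and A.ii are omitted.

\subsection{Abstract pseudodifferential operators}

Let $K_0$ be a positive self-adjoint operator with compact inverse on a Hilbert
space $\cH$, and let $\cH^s$, $s\in\R$, be the associated scale, with norms
$\|\psi\|_s=\|K_0^s\psi\|$. A norm without index is the norm of $\cH$ or of
$\cB(\cH)$. The notation $C^k_b$ refers to functions that are bounded together
with their derivatives up to order $k$. For some $\rho_0\in[0,1)$ we are given
Fr\'echet spaces of operators $\cA^m_\rho$, $m\in\R$, $\rho\in(\rho_0,1]$.

\begin{assI}\leavevmode
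\begin{itemize}
\item[ii.] There are continuous embeddings
$\cA^m_\rho\hookrightarrow\cB(\cH^s,\cH^{s-m})$ for all $s$, and
$\cA^{m'}_{\rho'}\hookrightarrow\cA^m_\rho$ for $m'\le m$, $\rho'\ge\rho$.
\item[iii.] The product is continuous from $\cA^m_\rho\times\cA^n_\rho$ to
$\cA^{m+n}_\rho$.
\item[iv.] The commutator is continuous from $\cA^m_\rho\times\cA^n_\rho$ to
$\cA^{m+n-\rho}_\rho$.
\item[vii.] If $F\in\cA^m_1$ and $G\in\cA^1_1$ is self-adjoint, then
$t\mapsto e^{\im tG}Fe^{-\im tG}$ belongs to $C^0_b(\R;\cA^m_1)$.
\end{itemize}
\end{assI}

\subsection{Globally integrable quantum systems}

Put $\jp a=(1+|a|^2)^{1/2}$. For $0<\varsigma\le1$, let $S^m_\varsigma$ be the
Fr\'echet space of the $f\in C^\infty(\R^d)$ such that
$|\partial^\alpha f(a)|\le C_\alpha\jp a^{m-\varsigma|\alpha|}$ for all $\alpha$.
The quantum actions $A=(A_1,\dots,A_d)$ are self-adjoint operators with
commuting spectral measures, subject to the following conditions.

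\begin{assA}\leavevmode
\begin{itemize}
\item[i.] $A_j\in\cA^1_1$ for all $j$.
\item[iii.] The joint spectrum $\Lambda$ lies in $(\Z^d+\kappa)\cap\cC$, for
some $\kappa\in\R^d$ and some closed convex cone $\cC$.
\item[iv.] For some $\varsigma_0\in[0,1)$ and some continuous increasing
$\rho:(\varsigma_0,1]\to(\rho_0,1]$ with $\rho(1)=1$, the map $f\mapsto f(A)$
sends $S^m_\varsigma$ to $\cA^m_{\rho(\varsigma)}$, and the seminorms of $f(A)$
are controlled by those of $f$. In other words, this linear map is bounded,
hence continuous.
\end{itemize}
\end{assA}

A globally integrable Hamiltonian is an operator $H_0=h_0(A)$ with
$h_0\in C^\infty(\R^d;\R)$. We write $\omega=\nabla h_0$.

\subsection{The statement}

Let $B_\lambda$ be the ball of radius $\lambda$ centered at the origin, and
$\Pi_M$ the orthogonal projector on a subspace $M\subset\R^d$.

\begin{definition}[Steepness, see \cite{GCB}]\label{d.steep}
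The function $h_0$ is steep on an open set $\cU$ if $\inf_\cU|\omega|>0$ and
there are ${\tt r}>0$, $\tB_p>0$, $\alpha_p\ge1$ ($1\le p\le d-1$) such that,
for every $x\in\cU$ and every $p$-dimensional subspace $M\perp\omega(x)$,
\begin{equation}\label{steep}
\max_{0\le\eta\le\xi}\ \min_{u\in M,\,|u|=1}|\Pi_M\omega(x+\eta u)|
\ge\tB_p\,\xi^{\alpha_p}\ ,\qquad 0<\xi\le{\tt r}\ .
\end{equation}
Only points $x+\eta u\in\cU$ are taken into account.
\end{definition}

\begin{assH}\leavevmode
\begin{itemize}
\item[i.] For some $\td>1$, one has $h_0(\lambda a)=\lambda^\td h_0(a)$ whenever
$\lambda>1$ and $a\notin B_{1/4}$.
\item[ii.] $h_0$ is steep on an open set $\cU$ containing the closure of
$(B_2\setminus B_{1/2})\cap\cC$.
\end{itemize}
\end{assH}

\begin{theorem}[Bambusi--Langella]\label{main}
Under Assumptions I, A and H, let $V\in C^\infty_b(\R;\cA^\tb_1)$ be a family of
self-adjoint operators, with $\tb<\td$. For all $s\ge0$, $\tau\in\R$ and
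$\psi\in\cH^s$, equation \eqref{schro} has a unique solution
$U(\cdot,\tau)\psi\in C(\R;\cH^s)\cap C^1(\R;\cH^{s-\td})$ equal to $\psi$ at
time $\tau$. For all $s>0$ and $\ep>0$ there is $K_{s,\ep}$ such that
\begin{equation}\label{growth}
\|U(t,\tau)\psi\|_s\le K_{s,\ep}\jp{t-\tau}^\ep\|\psi\|_s\ ,
\qquad t,\tau\in\R\ ,\quad\psi\in\cH^s\ .
\end{equation}
\end{theorem}

\begin{remark}
We refer to \cite{BL} for the verification of the assumptions in the
applications, which include anharmonic oscillators in the plane, flat tori,
Zoll manifolds, surfaces of revolution and compact Lie groups.
\end{remark}

\part{Proofs}

\section{Analytic part}

We first fix the notation. By A.iv, $\jp A^{s}\in\cA^{s}_1$ for every real $s$,
so $\|\psi\|_s$ is equivalent to $\|\jp A^s\psi\|$ and $\jp A^{-1}$ is compact.
Hence the joint eigenprojectors $\Pi_a$, $a\in\Lambda$, have finite rank. An
operator $F\in\cA^m_\rho$ is determined by its \emph{blocks}
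$F_{aa'}:=\Pi_aF\Pi_{a'}$. We put
\[
Q_\lambda:=\sum_{|a|\le\lambda}\Pi_a\ ,\qquad Q_\lambda^\perp:=1-Q_\lambda\ ,
\qquad \ad_FG:=[F,G]\ .
\]

Since $\td>1$, we may increase $\tb$ and assume $1\le\tb<\td$. Fix
$\gamma\in(0,\frac12)$ so small that
\begin{equation}\label{param}
\varsigma:=1-\gamma>\varsigma_0\ ,\qquad \delta:=\td-1-\gamma>0\ ,\qquad
\sigma:=\delta+\rho-\tb>0\ ,
\end{equation}
where from now on $\rho:=\rho(\varsigma)$. This is possible because
$\sigma\to\td-\tb$ as $\gamma\to0$. We also fix $\mu>0$; it is arbitrary in this
section and will be chosen in the next one.

The large parameter is $R\ge1$, and we set $T:=R^{-\delta}\le1$. Constants, in
particular those implicit in $\lesssim$, never depend on $R$, on the times or
on the lattice points; they may depend on integers such as $m,n,N$. We write
$F=O(R^{-\infty})$ if $\|F\|\lesssim R^{-N}$ for every $N$.

Take $\chi\in C^\infty_c(B_5;[0,1])$ with $\chi(x)=1$ for $|x|\le4$, and define
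\[
V_R(t):=\chi(A/R)V(t)\chi(A/R)\ ,\qquad
Y(t):=e^{\im tH_0}V_R(t)e^{-\im tH_0}\ .
\]
These operators preserve the finite dimensional space $\cH_R:=Q_{5R}\cH$ and
vanish on its orthogonal complement. So $H_0+V_R(t)$ has a unitary propagator
$U_R(t,\tau)$: it solves an ordinary differential equation on $\cH_R$ and equals
$e^{-\im(t-\tau)H_0}$ on the complement. An operator on $\cH_R$ has $O(R^{2d})$
blocks, so it is $O(R^{-\infty})$ as soon as all its blocks are.

\begin{definition}\label{d.res}
Two points $a,a'\in\Lambda$ form a \emph{resonant pair} if
\[
|a-a'|\le R^\mu\qquad\text{and}\qquad T\,|h_0(a)-h_0(a')|\le R^\mu\ .
\]
\end{definition}

\begin{theorem}[Normal form]\label{t.nf}
There are smooth families of unitary operators $W(t)$ and of self-adjoint
operators $Z(t)$ on $\cH_R$ with the following properties.
\begin{enumerate}
\item If $U_Z$ is the propagator of $Z$, then, on $\cH_R$,
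\[
U_R(t,\tau)=e^{-\im tH_0}\,W(t)\,U_Z(t,\tau)\,W(\tau)^*\,e^{\im\tau H_0}\ .
\]
\item $Z(t)_{aa'}=O(R^{-\infty})$ if $a,a'$ do not form a resonant pair.
\item $W(t)_{aa'}=O(R^{-\infty})$ if $|a-a'|\ge R/2$.
\end{enumerate}
\end{theorem}

The next two subsections provide the estimates on products and commutators of
the operators $Y(t)$. The operators $W$ and $Z$ are defined in the third.

\subsection{The Fourier expansion}\label{s.fourier}

\begin{lemma}\label{l.fourier}
For each $k\in\Z^d$ there is $\hat V_k(t)\in\cA^\tb_1$ whose blocks are
$V(t)_{aa'}$ if $a-a'=k$, and zero otherwise. For every $m$, the set
$\{\jp k^m\hat V_k(t):k\in\Z^d,\ t\in\R\}$ is bounded in $\cA^\tb_1$.
\end{lemma}

\begin{proof}
By I.vii, $F\mapsto(\varphi\mapsto e^{\im\varphi A_j}Fe^{-\im\varphi A_j})$ is a
linear map from $\cA^\tb_1$ to $C^0_b(\R;\cA^\tb_1)$. Looking at blocks one sees
that its graph is closed, so it is continuous. Using this for $j=1,\dots,d$, we
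find that $F(\varphi):=e^{\im\varphi\cdot A}Fe^{-\im\varphi\cdot A}\in\cA^\tb_1$
is continuous in $\varphi\in\R^d$, and stays in a bounded set when $F$ does. Its
blocks are $e^{\im\varphi\cdot(a-a')}F_{aa'}$, with $a-a'\in\Z^d$. Therefore
\[
\hat F_k:=(2\pi)^{-d}\int_{\T^d}F(\varphi)e^{-\im k\cdot\varphi}\,d\varphi
\]
retains exactly the blocks with $a-a'=k$, and stays in a bounded set as well.
Finally, $k_j^m\hat V_k(t)$ is the $k$-th coefficient of $\ad_{A_j}^mV(t)$,
which is bounded in $\cA^\tb_1$ by I.iv.
\end{proof}

In particular, for every $m$,
\begin{equation}\label{decayV}
\|V(t)_{aa'}\|\lesssim\jp{a'}^\tb\jp{a-a'}^{-m}\ .
\end{equation}
Thus $\|Y(t)_{aa'}\|\lesssim R^\tb\jp{a-a'}^{-m}$. For $m>d$ the convolution of
$\jp k^{-m}$ with itself on $\Z^d$ is $\lesssim\jp k^{-m}$. Hence, for all $n$,
$m$ and all times $r_1,\dots,r_n$,
\begin{equation}\label{decayY}
\big\|\big(Y(r_1)\cdots Y(r_n)\big)_{aa'}\big\|\lesssim
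R^{n\tb}\jp{a-a'}^{-m}\ .
\end{equation}

\subsection{Iterated commutators}

\begin{lemma}\label{l.comm}
Let $r_0,\dots,r_n\in[t-T,t]$. Let $X$ be either $Y(r_0)$ or $f(A)$, with $f$ in
a fixed bounded subset of $S^0_1$. Then, on $\cH_R$,
\[
T^n\,\|\ad_{Y(r_n)}\cdots\ad_{Y(r_1)}X\|\lesssim R^{\tb-n\sigma}\ .
\]
\end{lemma}

\begin{proof}
We claim that, for $|r-t|\le T$, the operators
\[
B(r):=R^{\rho-\tb}e^{-\im tH_0}Y(r)e^{\im tH_0}
\]
stay in a bounded subset of $\cA^\rho_\rho$. Put
$\phi_k(a):=(r-t)\big(h_0(a)-h_0(a-k)\big)$. By H.i, $h_0\in S^\td_1$. The mean
value theorem and Peetre's inequality give, for $|\alpha|\ge1$ and $|a|\le5R$,
\[
|\partial^\alpha\phi_k(a)|\lesssim
T\jp k^{\td+|\alpha|}\jp a^{\td-1-|\alpha|}\lesssim
\jp k^{\td+|\alpha|}\jp a^{\gamma-|\alpha|}\le
\jp k^{\td+|\alpha|}\jp a^{-\varsigma|\alpha|}\ ,
\]
where we used $T\lesssim\jp a^{-\delta}$. Since $\rho\le\tb$, the functions
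$R^{\rho-\tb}\chi(\cdot/R)$ are bounded in $S^{\rho-\tb}_1$. So every seminorm of
\[
f_k:=R^{\rho-\tb}\chi(\cdot/R)\,e^{\im\phi_k}\in S^{\rho-\tb}_\varsigma
\]
is bounded by a constant times a power of $\jp k$. By A.iv the same holds for
$f_k(A)\in\cA^{\rho-\tb}_\rho$. By Lemma \ref{l.fourier} and I.iii, the series
\[
\sum_{k\in\Z^d}f_k(A)\,\hat V_k(r)\,\chi(A/R)
\]
converges in $\cA^\rho_\rho$, with uniform bounds. Its sum has the same blocks
as $B(r)$, and the claim follows.

The operator $B_0:=R^{\rho-\tb}e^{-\im tH_0}Xe^{\im tH_0}$ is bounded in
$\cA^\rho_\rho$ too: it equals either $B(r_0)$ or $R^{\rho-\tb}f(A)$. By I.iv,
the commutator is continuous from $\cA^\rho_\rho\times\cA^\rho_\rho$ to
$\cA^\rho_\rho$. Hence $\ad_{B(r_n)}\cdots\ad_{B(r_1)}B_0$ is bounded in
$\cA^\rho_\rho$, and its norm on $\cH_R$ is $\lesssim R^\rho$. The quantity to
be estimated is therefore
$\lesssim T^nR^{(n+1)(\tb-\rho)+\rho}=R^{\tb-n\sigma}$.
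\end{proof}

\subsection{End of the proof of Theorem \ref{t.nf}}

In this subsection all operators act on $\cH_R$. Fix a smooth nondecreasing
function $g$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and put
$g_t(r):=g((r-t)/T)$. Its derivative $g_t'$ with respect to $r$ is a
probability density on $[t-T,t]$. Let $\Omega_t(r)$ be the solution of
\[
\im\partial_r\Omega_t(r)=g_t(r)Y(r)\Omega_t(r)\ ,\qquad
\Omega_t(r)=1\quad\text{for }r\le t-T\ .
\]
It is unitary and smooth in $(t,r)$. We define
\begin{equation}\label{defWZ}
W(t):=\Omega_t(t)\ ,\qquad
Z(t):=\int_{t-T}^{t}g_t'(r)\,\Omega_t(r)^*Y(r)\Omega_t(r)\,dr\ .
\end{equation}

\begin{proof}[Proof of Item 1]
Differentiating the equation of $\Omega_t$ with respect to $t$, and using
$\partial_tg_t=-g_t'$, we get
\[
\partial_r\big(\Omega_t^*\,\im\partial_t\Omega_t\big)=-g_t'\,\Omega_t^*Y\Omega_t\ .
\]
Integration up to $r=t$ gives $\im\partial_t\Omega_t(r)|_{r=t}=-W(t)Z(t)$. Since
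$g_t(t)=1$, it follows that
\[
\im\dot W=YW-WZ\ .
\]
So $W(t)U_Z(t,\tau)W(\tau)^*$ is the propagator of $Y$. This propagator also
equals $e^{\im tH_0}U_R(t,\tau)e^{-\im\tau H_0}$.
\end{proof}

For the other items we use the Dyson expansion. For any $X$ one has
$\partial_r(\Omega_t^*X\Omega_t)=\im g_t\,\Omega_t^*[Y,X]\Omega_t$. Let
$r_0\in[t-T,t]$ and let $X$ be as in Lemma \ref{l.comm}. Integrating this
identity $L$ times, we obtain
\begin{multline}\label{dyson}
\Omega_t(r_0)^*X\Omega_t(r_0)=\sum_{n=0}^{L-1}\im^n
\int_{t-T\le r_n\le\dots\le r_1\le r_0}\ \prod_{j=1}^ng_t(r_j)\,
\ad_{Y(r_n)}\cdots\ad_{Y(r_1)}X\,dr_1\cdots dr_n\\
+O(R^{\tb-L\sigma})\ ,
\end{multline}
the term $n=0$ being $X$. Indeed, the remainder is the term $n=L$ with its
integrand conjugated by the unitary operator $\Omega_t(r_L)$, so Lemma
\ref{l.comm} applies to it. Since $\sigma>0$ and $L$ is arbitrary, it suffices
to prove the bounds $O(R^{-\infty})$ for each term of the sum, with $n$ fixed.

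\begin{proof}[Proof of Item 2]
Insert \eqref{dyson}, with $X=Y(r_0)$, in \eqref{defWZ}, and change variables by
$r_j=t+T(u-v_j)$, with $v_0=0$. The $n$-th term becomes
\[
Z_n=(\im T)^n\int_{0\le v_1\le\dots\le v_n\le1}\int_\R
g'(u)\prod_{j=1}^ng(u-v_j)\,
\ad_{Y(r_n)}\cdots\ad_{Y(r_1)}Y(r_0)\,du\,dv\ ,
\]
because the weight vanishes unless all the $r_j$ lie in $[t-T,t]$. If
$|a-a'|>R^\mu$, then \eqref{decayY} gives
$\|(Z_n)_{aa'}\|\lesssim R^{(n+1)\tb-m\mu}$ for every $m$.

Suppose instead that $\lambda:=T(h_0(a)-h_0(a'))$ satisfies $|\lambda|>R^\mu$.
Write
\[
Y(r_j)=e^{\im uTH_0}\,\tilde Y_j\,e^{-\im uTH_0}\ ,\qquad
\tilde Y_j:=e^{\im(t-Tv_j)H_0}\,V_R(r_j)\,e^{-\im(t-Tv_j)H_0}\ .
\]
The operator $\tilde Y_j$ depends on $u$ only through $V_R(r_j)$. Since $T\le1$,
we have $\|\partial_u^m\tilde Y_j\|\lesssim R^\tb$ for every $m$. The
conjugation by $e^{\im uTH_0}$ is common to all factors, so the $(a,a')$ block
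of the inner integral has the form
\[
\int_\R e^{\im\lambda u}F(u)\,du\ ,\qquad
\operatorname{supp}F\subset[-1,0]\ ,\qquad
\|\partial_u^mF\|\lesssim R^{(n+1)\tb}\quad\forall m\ ,
\]
with $F$ smooth on $\R$ and bounds uniform in $v$. Integrating by parts $m$
times we get again $\|(Z_n)_{aa'}\|\lesssim R^{(n+1)\tb-m\mu}$.
\end{proof}

\begin{proof}[Proof of Item 3]
Fix $\theta\in C^\infty_c(B_{1/4})$ with $\theta(0)=1$, and let
$X:=\theta((A-a)/R)$. The symbols $\theta((\cdot-a)/R)$, $|a|\le5R$, are bounded
in $S^0_1$. Since $\Pi_a=\Pi_aX$, we have
\[
\|W(t)_{aa'}\|\le\|XW(t)\Pi_{a'}\|=\|W(t)^*XW(t)\Pi_{a'}\|\ .
\]
Apply \eqref{dyson} with $r_0=t$. The $n$-th integrand is a linear combination
of terms $FXF'$, where $F$ and $F'$ are products, possibly empty, of at most $n$
operators $Y(r_j)$. The symbol of $X$ is supported at distance at least $R/4$
from $a'$. So $XF'\Pi_{a'}=O(R^{-\infty})$ by \eqref{decayY}, while
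$\|F\|\lesssim R^{n\tb}$.
\end{proof}

\section{Geometric part and conclusion of the proof}

Let $\alpha_*:=\max\{1,\alpha_1,\dots,\alpha_{d-1}\}$, and set
\begin{equation}\label{beta}
\beta_p:=\gamma\,(2\alpha_*)^{-p}\quad(0\le p\le d)\ ,\qquad
\mu:=\frac{\beta_d}{2d}\ .
\end{equation}
From now on $R$ is large. In place of an invariant partition we need only one
invariant set.

\begin{theorem}\label{t.geo}
There is a set $E$ such that
\[
\{a\in\Lambda:|a|\le R\}\subset E\subset\{a\in\Lambda:|a|\le2R\}
\]
and no resonant pair has exactly one point in $E$.
\end{theorem}

\subsection{Proof of Theorem \ref{t.geo}}

By H.ii, the compact set $\cK:=\{x\in\cC:1\le|x|\le2\}$ is contained in $\cU$.
Steepness enters only through the following lemma.

\begin{lemma}\label{l.steep}
Let $x_0\in\cK$, let $M\ne\{0\}$ be a subspace of $\R^d$, and let
$\Gamma\subset x_0+M$ be a connected set containing $x_0$. If
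$|\Pi_M\omega|\le\nu$ on $\Gamma$, with $\nu>0$ small enough, then
$\diam\Gamma\lesssim\nu^{1/\alpha_*}$. The threshold for $\nu$ and the constant
depend only on $h_0$, $\cU$ and $\cK$.
\end{lemma}

\begin{proof}
Let $J$ be the orthogonal projector on $\omega(x_0)^\perp$. For $w\in M$,
\begin{equation}\label{tilt}
|w-Jw|=\frac{|\omega(x_0)\cdot w|}{|\omega(x_0)|}\lesssim\nu|w|\ .
\end{equation}
So, for small $\nu$, one has $|w|\le2|Jw|$ on $M$. Thus $M':=JM$ is orthogonal
to $\omega(x_0)$ and has dimension $p\in\{1,\dots,d-1\}$.

Let $x_0+v\in\Gamma$ with $|Jv|\le1$. For $w\in M$ we have
\begin{align*}
\omega(x_0+Jv)\cdot Jw={}&\omega(x_0+v)\cdot w
+\big(\omega(x_0+Jv)-\omega(x_0+v)\big)\cdot w\\
&+\omega(x_0+Jv)\cdot(Jw-w)\ .
\end{align*}
As $\omega$ is bounded and Lipschitz on $B_4$, the hypothesis and \eqref{tilt}
bound each term by a constant times $\nu|w|\le2\nu|Jw|$. Hence
\begin{equation}\label{flat}
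|\Pi_{M'}\omega(x_0+Jv)|\le C_1\nu\ .
\end{equation}
Put $\xi:=(2C_1\nu/\tB_p)^{1/\alpha_*}$. For small $\nu$, this is less than $1$,
than ${\tt r}$, and than the distance from $\cK$ to $\R^d\setminus\cU$. Suppose
that $\Gamma$ has a point at distance at least $2\xi$ from $x_0$. By
connectedness, $|Jv|$ takes every value $\eta\in[0,\xi]$ as $x_0+v$ runs over
$\Gamma$. Then \eqref{flat} and \eqref{steep}, applied to $M'$, give
$C_1\nu\ge\tB_p\xi^{\alpha_p}\ge\tB_p\xi^{\alpha_*}=2C_1\nu$, which is absurd.
So $\diam\Gamma\le4\xi$.
\end{proof}

A \emph{chain} is a finite sequence $a_0,\dots,a_n$ in $\Lambda$ whose
consecutive points are distinct and form resonant pairs. Its \emph{steps} are
the vectors $k_j:=a_j-a_{j-1}\in\Z^d$, and its \emph{rank} is the dimension of
their span. Its \emph{polygon} is the broken line with vertices $a_j/R$.

\begin{lemma}\label{l.chain}
Let $0\le p\le d$. If a chain of rank at most $p$ lies in the shell
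$R\le|a|\le2R$, its polygon $\Gamma$ satisfies $\diam\Gamma\lesssim R^{-\beta_p}$.
\end{lemma}

\begin{proof}
The vertices of $\Gamma$ are in $\cK$, and its edges have length at most
$R^{\mu-1}\le R^{-\gamma}$. By homogeneity and Definition \ref{d.res},
\[
|h_0(a_j/R)-h_0(a_{j-1}/R)|\le R^{-\td+\mu+\delta}=R^{\mu-1-\gamma}\ .
\]
By the mean value theorem, the $j$-th edge contains a point $y_j$ such that
\begin{equation}\label{edge}
|\omega(y_j)\cdot k_j|\le R^{\mu-\gamma}\ .
\end{equation}

We argue by induction on $p$. A chain of rank $0$ is a single point. Assume the
statement for $p-1$, and consider a chain whose steps span a space $M$ of
dimension $p$. Fix $x\in\Gamma$. Starting from $x$, take an edge containing it,
and then add adjacent edges one at a time. Stop as soon as the steps collected
span $M$. The resulting subchain consists of a chain of rank at most $p-1$ and
one more edge. So its polygon, which contains $x$, has diameter
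$\lesssim R^{-\beta_{p-1}}+R^{-\gamma}\lesssim R^{-\beta_{p-1}}$.

Choose a basis $e_1,\dots,e_p$ of $M$ among the steps of this subchain. By
\eqref{edge} and the Lipschitz continuity of $\omega$,
\[
|e_i|\le R^\mu\ ,\qquad|\omega(x)\cdot e_i|\lesssim R^{\mu-\beta_{p-1}}\ .
\]
The Gram matrix $(e_i\cdot e_j)$ is invertible and has integer entries of size
at most $R^{2\mu}$, so its determinant is at least $1$. By Cramer's rule, the
coordinates of $\Pi_M\omega(x)$ in this basis are
$\lesssim R^{2(p-1)\mu}R^{\mu-\beta_{p-1}}$. Since
$2p\mu\le\beta_d\le\beta_{p-1}/2$, we get
\[
|\Pi_M\omega(x)|\lesssim R^{2p\mu-\beta_{p-1}}\le R^{-\beta_{p-1}/2}\ .
\]
This holds at every $x\in\Gamma$, and $\Gamma\subset a_0/R+M$. Lemma
\ref{l.steep} gives $\diam\Gamma\lesssim R^{-\beta_{p-1}/(2\alpha_*)}=R^{-\beta_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.geo}]
Let $E$ be the set of all points of all chains that start in $\{|a|\le R\}$.
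Only the second inclusion needs a proof. A chain going from $\{|a|\le R\}$ to
$\{|a|>2R\}$ would contain a subchain that lies in the shell $R\le|a|\le2R$ and
whose endpoints are at distance at least $R-2R^\mu$. For large $R$ this
contradicts Lemma \ref{l.chain} with $p=d$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

\noindent{\it Step 1: the truncated flow.} Let $P:=\sum_{a\in E}\Pi_a$. By
Theorem \ref{t.geo} and Item 2 of Theorem \ref{t.nf}, $[Z(t),P]=O(R^{-\infty})$.
Since $\partial_t(U_Z^*PU_Z)=\im U_Z^*[Z,P]U_Z$, for every $N$ we have, on $\cH_R$,
\[
\|(1-P)U_Z(t,\tau)P\|\le\|U_Z(t,\tau)^*PU_Z(t,\tau)-P\|\lesssim|t-\tau|R^{-N}\ .
\]
By Item 3, both $Q_{3R}^\perp W(t)P$ and $(1-P)W(\tau)^*Q_{R/2}$ are
$O(R^{-\infty})$. As $H_0$ commutes with the projectors $Q_\lambda$, Item 1 gives
\begin{equation}\label{conf}
\|Q_{3R}^\perp U_R(t,\tau)Q_{R/2}\|\lesssim\jp{t-\tau}R^{-N}\qquad\forall N\ .
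\end{equation}

\medskip
\noindent{\it Step 2: removal of the cutoff.} Let $R'\ge R$; all the bounds below
are uniform in $R'$. One has $\|(V_{R'}-V_R)Q_{5R}\|\lesssim R^\tb$ and, by
\eqref{decayV},
\[
\|(V_{R'}-V_R)Q_{3R}\|=\big\|\big(\chi(A/R')-\chi(A/R)\big)VQ_{3R}\big\|
\le\|Q_{4R}^\perp VQ_{3R}\|=O(R^{-\infty})\ .
\]
The range of $U_R(r,\tau)Q_{R/2}$ lies in $\cH_R$. Splitting it with $Q_{3R}$
and using \eqref{conf}, we find
$\|(V_{R'}-V_R)(r)\,U_R(r,\tau)Q_{R/2}\|\lesssim\jp{r-\tau}R^{-N}$ for every $N$.
By Duhamel's formula,
\begin{equation}\label{cauchy}
\big\|\big(U_{R'}(t,\tau)-U_R(t,\tau)\big)Q_{R/2}\big\|
\lesssim\jp{t-\tau}^2R^{-N}\qquad\forall N\ .
\end{equation}
Since $Q_{R/2}\to1$ strongly, the unitary propagators $U_R$ converge strongly,
locally uniformly in $(t,\tau)$. Their limit $U(t,\tau)$ is strongly continuous
and isometric. The operators $H_0+V_R(r):\cH\to\cH^{-\td}$ are uniformly bounded
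and converge strongly to $H_0+V(r)$. Passing to the limit in the integral
equation of $U_R$, we obtain, for $\psi\in\cH$,
\begin{equation}\label{integral}
U(t,\tau)\psi=\psi-\im\int_\tau^t(H_0+V(r))\,U(r,\tau)\psi\,dr
\qquad\text{in }\cH^{-\td}\ .
\end{equation}

\medskip
\noindent{\it Step 3: the growth estimate.} Let $R'\to\infty$ in \eqref{cauchy},
use $Q_{5R}^\perp U_RQ_{R/2}=0$, and replace $R$ by $2R$. This gives
\[
\|Q_{10R}^\perp U(t,\tau)Q_R\|\lesssim\jp{t-\tau}^2R^{-N}\qquad\forall N\ .
\]
The left-hand side is at most $1$. So the bound extends to all $R\ge1$, and its
right-hand side may be raised to the power $\ep/2$, for $0<\ep\le2$. Choosing
$N\ge2(s+1)/\ep$, we get
\begin{equation}\label{tail}
\|Q_{10R}^\perp U(t,\tau)\psi\|\le\|Q_R^\perp\psi\|
+C_{s,\ep}\jp{t-\tau}^\ep R^{-s-1}\|\psi\|\ ,\qquad R\ge1\ .
\end{equation}
For $s>0$ and $c\in\{1,10\}$, the spectral decomposition shows that
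$\|\psi\|_s^2$ is equivalent to
\[
\|\psi\|^2+\int_1^\infty\|Q_{cR}^\perp\psi\|^2R^{2s-1}\,dR\ .
\]
Squaring \eqref{tail} and integrating against $R^{2s-1}dR$, we conclude that
\[
\|U(t,\tau)\psi\|_s\le C_s\|\psi\|_s+C'_{s,\ep}\jp{t-\tau}^\ep\|\psi\|\ ,
\]
which implies \eqref{growth}.

\medskip
\noindent{\it Step 4: regularity and uniqueness.} If $\psi\in\cH^{2s}$, then
$U(\cdot,\tau)\psi$ is continuous in $\cH$ and locally bounded in $\cH^{2s}$,
hence continuous in $\cH^s$. By density and \eqref{growth}, this continuity
holds for all $\psi\in\cH^s$. By \eqref{integral}, $U(\cdot,\tau)\psi$ is then
$C^1$ in $\cH^{s-\td}$ and solves \eqref{schro}.

Finally, let $\psi(\cdot)\in C(\R;\cH)\cap C^1(\R;\cH^{-\td})$ be any solution,
and let $\phi\in\bigcap_s\cH^s$. Since $H_0+V(r)$ is symmetric, the scalar
product $\langle\psi(r),U(r,t)\phi\rangle$ has zero derivative in $r$. Thus
$\langle\psi(t),\phi\rangle=\langle\psi(\tau),U(\tau,t)\phi\rangle$, and
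$\psi(t)$ is determined by $\psi(\tau)$. \qed

\begin{thebibliography}{BLM22b}

\bibitem[BFLM24]{BFLM}
D.~Bambusi, R.~Feola, B.~Langella, F.~Monzani.
Almost global existence for some Hamiltonian PDEs on manifolds with globally
integrable geodesic flow. arXiv:2402.00521, 2024.

\bibitem[BGMR21]{BGMR}
D.~Bambusi, B.~Gr\'ebert, A.~Maspero, D.~Robert.
Growth of Sobolev norms for abstract linear Schr\"odinger equations.
{\it J. Eur. Math. Soc.} 23 (2021), 557--583.

\bibitem[BL25]{BL}
D.~Bambusi, B.~Langella.
Growth of Sobolev norms in quasi-integrable quantum systems.
{\it Ann. Sci. \'Ec. Norm. Sup\'er.} 58 (2025), 997--1035. arXiv:2202.04505.

\bibitem[BLM22a]{BLM1}
D.~Bambusi, B.~Langella, R.~Montalto.
Spectral asymptotics of all the eigenvalues of Schr\"odinger operators on flat
tori. {\it Nonlinear Anal.} 216 (2022), 112679.

\bibitem[BLM22b]{BLM2}
D.~Bambusi, B.~Langella, R.~Montalto.
Growth of Sobolev norms for unbounded perturbations of the Schr\"odinger
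equation on flat tori. {\it J. Differential Equations} 318 (2022), 344--358.

\bibitem[BM19]{BM}
M.~Berti, A.~Maspero.
Long time dynamics of Schr\"odinger and wave equations on flat tori.
{\it J. Differential Equations} 267 (2019), 1167--1200.

\bibitem[BS59]{BS}
N.~N.~Bogoliubov, D.~V.~Shirkov.
{\it Introduction to the theory of quantized fields}. Interscience, 1959.

\bibitem[Bou99]{Bou}
J.~Bourgain.
On growth of Sobolev norms in linear Schr\"odinger equations with smooth time
dependent potential. {\it J. Anal. Math.} 77 (1999), 315--348.

\bibitem[Del10]{Del}
J.-M.~Delort.
Growth of Sobolev norms of solutions of linear Schr\"odinger equations on some
compact manifolds. {\it Int. Math. Res. Not.} (2010), 2305--2328.

\bibitem[Dys49]{Dys}
F.~J.~Dyson.
The radiation theories of Tomonaga, Schwinger, and Feynman.
{\it Phys. Rev.} 75 (1949), 486--502.

\bibitem[GV24]{GV}
V.~Gelfreich, A.~Vieiro.
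Nekhoroshev theory and discrete averaging. arXiv:2411.02190, 2024.

\bibitem[GL51]{GL}
M.~Gell-Mann, F.~Low.
Bound states in quantum field theory. {\it Phys. Rev.} 84 (1951), 350--354.

\bibitem[GCB16]{GCB}
M.~Guzzo, L.~Chierchia, G.~Benettin.
The steep Nekhoroshev's theorem. {\it Comm. Math. Phys.} 342 (2016), 569--601.

\bibitem[Nek77]{Nek1}
N.~N.~Nekhoroshev.
An exponential estimate of the time of stability of nearly integrable
Hamiltonian systems. {\it Russian Math. Surveys} 32 (1977), no.~6, 1--65.

\bibitem[Nek79]{Nek2}
N.~N.~Nekhoroshev.
An exponential estimate of the time of stability of nearly integrable
Hamiltonian systems. II. {\it Trudy Sem. Petrovsk.} 5 (1979), 5--50.

\bibitem[Xue12]{Xue}
J.~Xue.
Continuous averaging proof of the Nekhoroshev theorem. arXiv:1210.3884, 2012.

\end{thebibliography}

\end{document}
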